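\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}

\title[Entanglement for different metrics]{Entanglement of fractional Laplacians of different metrics and the recovery of several geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sums of fractional Laplacians of different Riemannian metrics, acting on functions that vanish on an open set. For a residual set of smooth metrics, such a sum can vanish on that set only if all the functions are zero. No condition on the orders or on decay is needed. For a dense set of metrics this is false, and even unique continuation for the sum fails. For metrics on $\R^n$ that are constant near infinity, we prove the principle in the exterior of the supports and show that it fails in their holes. We then solve two inverse problems. On $\R^n$, partial exterior data determine any finite number of unknown metrics and an unknown differential operator, up to a single diffeomorphism. On a closed manifold, if one metric is generic, local Cauchy data determine the manifold, all the orders and metrics, the local part, and an arbitrary Gevrey integral kernel. The last statement is false for analytic metrics.
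\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $u$ and $(-\Delta)^su$ vanish on the same open set and $s\in(0,1)$, then $u=0$. This unique continuation property (UCP) underlies the solution of the fractional Calder\'on problem in \cite{GSU20}. The \emph{entanglement principle} of \cite{FKU24} extends it, on closed manifolds, to sums of different powers acting on different functions. Feizmohammadi and Lin \cite{FL24} proved the principle on $\R^n$, and parabolic and hyperbolic-space versions followed in \cite{LLY25,Lin26}. Lin and Liu \cite{LL26} treated variable coefficients and found the sharp conditions on the orders and the decay.

All these results concern powers of one operator, and their proofs apply the iterates of that operator to the whole sum. A superposition of several diffusions, however, carries one metric for each of them. Such sums were proposed in \cite{LLL23}, where a different kind of UCP was obtained under an algebraic condition that reduces the sum to a single fractional power. With several metrics there is in general no differential operator that commutes with all the terms. This is the case that we treat.

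\subsection{Entanglement principle for several metrics}

Throughout, manifolds are smooth, connected, without boundary and of dimension $n\ge2$. Metrics are smooth and complete, and all orders $s,s_k$ belong to $(0,\infty)\setminus\N$. We write $L_k=-\Delta_{g_k}$ and $\cH^r(M,g)=(1-\Delta_g)^{-r/2}L^2(M,dV_g)$.

\begin{question}\label{q}
Let $g_1,\dots,g_N$ be metrics on $M$, let $\cO\subset M$ be nonempty and open, and suppose that
\begin{equation}\label{ent}
u_1|_\cO=\dots=u_N|_\cO=0,\qquad \sum_{k=1}^N(L_k^{s_k}u_k)\big|_\cO=0 .
\end{equation}
Must every $u_k$ vanish on $M$?
\end{question}

Fix $N$ reference metrics on $M$ and a nonempty open set $X\Subset M$. If $M$ is closed one may take $X=M$. Let $\cM$ be the Baire space of $N$-tuples of metrics that agree with the reference tuple outside $X$, with the $C^\infty$ topology.

\begin{theorem}[Generic entanglement]\label{thm:gen}\leavevmode
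\begin{enumerate}
\item[(i)] There is a residual set of tuples in $\cM$ with the following property. For all orders $s_k$, all open sets $\cO$ that meet $X$, and all $u_k\in\cH^{-r}(M,g_k)$, $r\in\R$, the relations \eqref{ent} imply $u_1=\dots=u_N=0$.
\item[(ii)] Let $N\ge2$ and fix the orders. For a dense set of tuples in $\cM$ there is a nonzero $u\in C_0^\infty(M)$ such that $u$ and $\sum_kL_k^{s_k}u$ both vanish on a nonempty open subset of $X$.
\end{enumerate}
\end{theorem}

Next let $M=\R^n$, and let each $g_k$ be constant near infinity. There $L_k=Q_k(D)$, where $Q_k$ is a positive definite quadratic form and $D=-i\partial$. We use the following condition.

\medskip\noindent\textbf{(H)} If $j\ne k$ and $Q_j,Q_k$ are proportional, then $s_j-s_k\notin\Z$ when $n$ is even, and $s_j-s_k\notin\frac12\Z$ when $n$ is odd.\medskip

\begin{theorem}[Exterior entanglement]\label{thm:ext}\leavevmode
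\begin{enumerate}
\item[(i)] Let $K\subset\R^n$ be compact with connected complement $E$. Let $g_1,\dots,g_N$ be constant on $E$ and assume \textup{(H)}. If the distributions $u_k$ are supported in $K$ and \eqref{ent} holds on a nonempty open set $\cO\subset E$, then $u_1=\dots=u_N=0$.
\item[(ii)] Let $Q_1,Q_2$ be nonproportional positive definite forms and let $s\in(0,1)$. There are nonzero $u_1,u_2\in C_0^\infty(\R^n)$ such that $u_1$, $u_2$ and $Q_1(D)^su_1+Q_2(D)^su_2$ all vanish near the origin.
\end{enumerate}
\end{theorem}

\begin{remark}
For a single operator, conditions on both the orders and the decay are necessary \cite{FKU24,LL26}, and UCP holds for every sum of distinct noninteger powers \cite{LL26}. Theorem~\ref{thm:gen} shows that neither statement carries over to several metrics. The pair in Theorem~\ref{thm:ext}(ii) satisfies \textup{(H)}, so the position of $\cO$ in part (i) is essential. When all the $Q_k$ are proportional, \textup{(H)} is the condition of \cite{FL24}.
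\end{remark}

\subsection{Applications to inverse problems}

A single unknown metric inside a fractional power was recovered on closed manifolds in \cite{FGKU}, and from exterior data on $\R^n$ in \cite{FGKRSU}. On closed manifolds, the metric and an additive potential were recovered together in \cite{FKU24} under geometric assumptions, and in \cite{FKU26} without them. The latter paper also announces a Euclidean version. When the nonlocal part is built from a known operator, one can recover local terms \cite{CMRU,FL24,LL26}, orders \cite{LL26} and quasilocal perturbations \cite{Covi}. Uniqueness in the local anisotropic Calder\'on problem is the subject of the recent preprint \cite{OAI}, which we do not use.

We consider operators
\begin{equation}\label{P}
P=\sum_{k=1}^N(-\Delta_{g_k})^{s_k}+\cA+\cK,\qquad N\ge1.
\end{equation}
Here $\cK$ has a smooth kernel, and $\cA$ is a differential operator with smooth complex coefficients. We assume that $\cA$ either has order less than $2\max s_k$, or is strongly elliptic of order greater than $2\max s_k$. We denote the order of $P$ by $2m$. Positive constants in front of the fractional terms can be absorbed in the metrics.

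\subsection{Recovery of several metrics from exterior data}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with connected exterior $E=\R^n\setminus\overline\Omega$. Let the $g_k$ be constant on $E$ and let $\cK=0$. Write $\wt H^m(\Omega)$ for the closure of $C_0^\infty(\Omega)$ in $H^m(\R^n)$ and $H^{-m}(\Omega)$ for its dual. Assume that
\begin{equation}\label{wp}
P:\wt H^m(\Omega)\to H^{-m}(\Omega)\quad\text{is an isomorphism.}
\end{equation}
By G\aa rding's inequality, this says that $0$ is not a Dirichlet eigenvalue. For $f\in C_0^\infty(E)$ there is then a unique $u_f=f+v_f$ with $v_f\in\wt H^m(\Omega)$ and $Pu_f=0$ in $\Omega$. Put $\Lambda_Pf=(Pu_f)|_E$.

\medskip\noindent\textbf{(IP1)} Does a part of $\Lambda_P$ determine $g_1,\dots,g_N$ and $\cA$ in $\Omega$?

\begin{theorem}\label{thm:ip1}
Let $P$ and $P'$ be as above, with the same $N$ and the same orders. Assume that $g_k=g_k'$ and $\cA=\cA'$ on $E$, and that \textup{(H)} holds. Let $W_1,W_2\subset E$ be nonempty open sets. If $\Lambda_Pf=\Lambda_{P'}f$ on $W_2$ for all $f\in C_0^\infty(W_1)$, then there is a diffeomorphism $\Phi$ of $\R^n$, equal to the identity on $E$, such that
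\[
g_k=\Phi^*g_k'\quad(k=1,\dots,N),\qquad \cA=\Phi^*\cA'.
\]
\end{theorem}

No genericity is needed here, and one diffeomorphism serves for all the terms. If one of the metrics is known, then $\Phi$ is an isometry that fixes an open set. Hence $\Phi=\id$ and no gauge remains, as was found for a local anisotropic term in \cite{FL24}.

\subsection{Recovery of a manifold and a nonlocal kernel}

Let $\cO$ be a coordinate patch, identified with an open subset of $\R^n$, and put $\rho_k=\sqrt{\det g_k}$ on $\cO$. A smooth function $F$ on an open set $U\subset\cO$ is \emph{Gevrey} if on each compact subset $|\partial^\alpha F|\le C^{|\alpha|+1}(\alpha!)^\sigma$ for some $C,\sigma$ and all $\alpha$. It is \emph{$g$-analytic} if on each compact subset
\[
|\Delta_g^\ell F|\le C^{\ell+1}(2\ell)!\qquad\text{for some $C$ and all }\ell\ge0 .
\]

\begin{definition}\label{def:gp}
The metric $g_k$ of a tuple $(g_1,\dots,g_N)$ is \emph{in general position on $\cO$} if the following holds. Whenever $U\subset\cO$ is open, $F_0$ is Gevrey on $U$, each $F_j$ is $g_j$-analytic on $U$, and
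\begin{equation}\label{gp}
F_0+\sum_{j=1}^NF_j=0\qquad\text{or}\qquad F_0+\sum_{j=1}^N\rho_jF_j=0,
\end{equation}
the function $F_k$ is locally constant.
\end{definition}

Whatever the other metrics are, a residual set of metrics $g_k$ is in general position (Proposition~\ref{prop:gp}).

Now let $M$ be closed. We say that $\cK$ is \emph{Gevrey over $\cO$} if $\cK u$ and $\cK^t\mu$ are Gevrey on $\cO$ for all smooth functions $u$ and smooth densities $\mu$ on $M$. Every kernel that is Gevrey on $M\times M$, for an atlas containing $\cO$, has this property. No support or smallness condition is imposed. The local Cauchy data are
\[
\mathcal C_\cO(P)=\{(u|_\cO,(Pu)|_\cO):\ u\in C^\infty(M),\ Pu\in C_0^\infty(\cO)\}.
\]

\noindent\textbf{(IP2)} Does $\mathcal C_\cO(P)$ determine $M$ and every term of $P$?

\begin{theorem}\label{thm:ip2}
Let $M,M'$ be closed manifolds that share the patch $\cO$. Let $P$ on $M$ and $P'$ on $M'$ have the form \eqref{P}, each with pairwise distinct orders, and let $\cK,\cK'$ be Gevrey over $\cO$. Suppose that one of the metrics of $P$ is in general position on $\cO$. If $\mathcal C_\cO(P)=\mathcal C_\cO(P')$, then $N=N'$, after reordering $s_k=s_k'$, and there is a diffeomorphism $\Phi:M\to M'$ with $\Phi|_\cO=\id$ and
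\[
g_k=\Phi^*g_k'\quad(k=1,\dots,N),\qquad\cA=\Phi^*\cA',\qquad\cK=\Phi^*\cK'.
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item[(i)] If $N=1$ and $\cK=\cK'=0$, the proof does not need general position. It then gives the uniqueness result of \cite{FKU26} with the potential replaced by $\cA$.
\item[(ii)] In general the hypothesis cannot be removed. Suppose that the $g_k$ are real analytic on $\cO$ and that $\overline\cO\ne M$. Take a smooth function $a$ and a smooth density $b\neq0$, both supported off $\overline\cO$, such that $\int ab=0$ and $Pa$ is not a multiple of $a$. Put $Tu=u+a\int bu$ and $P'=TPT^{-1}$. Then $\mathcal C_\cO(P')=\mathcal C_\cO(P)$, and $P'-P$ is a nonzero smoothing operator. It is Gevrey over $\cO$, because $Pa$ and $P^tb$ are Gevrey on $\cO$ by Lemma~\ref{lem:key}(i) and \cite{KN}.
\item[(iii)] We do not know whether general position is needed when $N\ge2$ and $\cK=\cK'=0$. Nor do we know whether Theorem~\ref{thm:ext}(ii) has an analogue for two orders that satisfy the condition of \cite{FL24}.
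\end{enumerate}
\end{remark}

\subsection{Outline of the key ideas}

\noindent\textbf{Step I.} If $u$ vanishes on $\cO$, then $(-\Delta_g)^su$ is $g$-analytic there. Each smooth metric thus has its own class of analytic functions, and \eqref{ent} is a linear relation between these classes. A small and rapidly oscillating diffeomorphism moves one class away from the others. This gives Theorem~\ref{thm:gen}(i). A diffeomorphism chosen to match two given functions gives part (ii).

\noindent\textbf{Step II.} Constant metrics all have the same analytic functions, so another mechanism is needed. In a half-space, each term is a superposition of exponentials along a complex ray that depends on its metric. Different rays cannot cancel. This is in the spirit of the branch cut argument of Segal and Goodman \cite{SG}. Terms on the same ray are separated at zero energy, as in \cite{FL24,LL26}. The counterexample in a hole comes from the branching of $(Q_2/Q_1)^s$ and a contraction argument.

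\noindent\textbf{Step III.} In the inverse problems we separate the terms twice, once for $P$ and once for its transpose. This double use of a comparison principle is taken from \cite{FKU26}, where $N=1$. It yields local heat kernels, and hence isometries. A further use of entanglement identifies the remaining terms.

\subsection{Organization of the paper}
Section~\ref{sec:pre} collects facts about a single metric. Section~\ref{sec:ent} proves Theorems~\ref{thm:gen} and~\ref{thm:ext}. Section~\ref{sec:ip} proves Theorems~\ref{thm:ip1} and~\ref{thm:ip2}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and quoted results}

Let $L=-\Delta_g$. All integer powers of $L$ are essentially self-adjoint on $C_0^\infty(M)$ \cite{Ch}, so the elements of $\cH^r$ are distributions. Every compactly supported distribution lies in some $\cH^r$. If $M$ is closed, or if $M=\R^n$ and $g$ is constant near infinity, then $\cH^r=H^r$. We use the bilinear pairing $\langle u,\phi\rangle=\int u\phi\,dV_g$. Transposes act on densities, so that
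\begin{equation}\label{transp}
(L^s)^t(v\,dV_g)=(L^sv)\,dV_g .
\end{equation}
If $g$ is real analytic, then $g$-analytic functions are real analytic \cite{KN}. We also use the following consequence of the boundary control method; see \cite[Theorem 3.5 and Remark 3.6]{FGKRSU} and \cite{FGKU,HLOS,SS}.

\begin{theorem}\label{thm:bc}
Let $(M,g)$ and $(M',g')$ share a nonempty open set $\cO$ on which $g=g'$. If their heat kernels agree on $(0,\infty)\times\cO\times\cO$, then there is an isometry $\Phi:M\to M'$ with $\Phi|_\cO=\id$.
\end{theorem}

\subsection{A comparison lemma}

Part (ii) below is a form of the moment argument of \cite{FGKU} and of the comparison principle of \cite{FKU26}. For \eqref{res}, compare \cite{LL26}.

\begin{lemma}\label{lem:key}
Let $(M,g)$ and $(M',g')$ share an open set $\cO$ on which $g=g'$. Let $u\in\cH^{-r}(M,g)$ and $u'\in\cH^{-r}(M',g')$ agree on $\cO$. On $\cO$, put
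\[
F=L^su-L'^su',\qquad R(\lambda)=(\lambda+L)^{-1}u-(\lambda+L')^{-1}u'\quad(\lambda>0).
\]
\begin{enumerate}
\item[(i)] $F$ is $g$-analytic, and there is a constant $\kappa_s\ne0$ such that, weakly on $\cO$,
\begin{equation}\label{res}
F=\kappa_s\int_0^\infty\lambda^sR(\lambda)\,d\lambda .
\end{equation}
\item[(ii)] Suppose that $p(L)F=0$ on a nonempty open set $U\subset\cO$, for a nonzero polynomial $p$. Then $F=0$ on $U$, and $h(L)u=h(L')u'$ on $U$ for every bounded Borel function $h$.
\item[(iii)] If in addition $u'=0$, then $u=0$ on $M$.
\end{enumerate}
In particular, (ii) and (iii) apply when $F$ is locally constant on $U$.
\end{lemma}

\begin{proof}
We may take $r$ to be a positive even integer. Let $V\Subset\cO$ be open and $\phi\in C_0^\infty(V)$. Let $\nu$ be the complex measure on $[0,\infty)$ given by
\[
\int h\,d\nu=\langle u,h(L)\phi\rangle-\langle u',h(L')\phi\rangle .
\]
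Its total variation has finite moments of all orders. By locality, $\int\mu^j\,d\nu(\mu)=0$ for $j=0,1,\dots$. Put $w_\phi(t)=\int\cos(t\sqrt\mu)\,d\nu(\mu)$. All derivatives of $w_\phi$ are bounded, $w_{L\phi}=-w_\phi''$, and $|w_\phi|\le C\|\phi\|_{H^r}$. By finite speed of propagation, there is $\tau>0$, depending only on $V$, such that $w_\phi(t)=0$ for $|t|<\tau$.

Let $T$ be the Taylor polynomial of the cosine of degree $2\lfloor s\rfloor$. Since $\cos-T$ has constant sign,
\[
\mu^s=c_s\int_0^\infty\big(\cos(t\sqrt\mu)-T(t\sqrt\mu)\big)t^{-1-2s}\,dt
\]
with $c_s\ne0$, and the integral converges absolutely. Integrate against $\nu$, which annihilates the polynomial part. Then replace $\phi$ by $L^\ell\phi$ and integrate by parts $2\ell$ times. This gives
\begin{equation}\label{mom}
\langle L^\ell F,\phi\rangle=(-1)^\ell c_s\frac{\Gamma(1+2s+2\ell)}{\Gamma(1+2s)}\int_\tau^\infty w_\phi(t)\,t^{-1-2s-2\ell}\,dt .
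\end{equation}
Hence $\|L^\ell F\|_{H^{-r}(V)}\le C^{\ell+1}(2\ell)!$. Fix $d$ with $2d>r+n/2$. Interior elliptic estimates bound $L^\ell F$ on compact subsets of $V$ by the $H^{-r}(V)$ norms of $L^\ell F$ and $L^{\ell+d}F$. So $F$ is $g$-analytic. Moreover,
\begin{equation}\label{lap}
\langle R(\lambda),\phi\rangle=\lambda^{-1/2}\int_\tau^\infty e^{-t\sqrt\lambda}\,w_\phi(t)\,dt .
\end{equation}
Multiplying by $\lambda^s$, integrating, and comparing with \eqref{mom} for $\ell=0$ gives \eqref{res}.

For (ii), let $\phi\in C_0^\infty(U)$ and apply \eqref{mom} to $p(L)\phi$. We find that $t^{-1-2s}p(-\partial_t^2)w_\phi$ is orthogonal on $[\tau,\infty)$ to all polynomials in $t^{-2}$. By the Weierstrass theorem, $p(-\partial_t^2)w_\phi=0$. As $w_\phi$ vanishes near $0$, it vanishes identically. Thus $\nu=0$.

For (iii), the function $e^{-y\sqrt L}u$ is harmonic on $M\times(0,\infty)$ and vanishes on $U\times(0,\infty)$. It is zero by elliptic unique continuation, so $u=0$.
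\end{proof}

\subsection{The resolvent at zero energy}

The next lemma is of a standard type; compare \cite{LL26}. Let $\theta=\frac12$ if $n$ is odd and $\theta=1$ if $n$ is even.

\begin{lemma}\label{lem:low}
Let $g$ be a metric on $\R^n$ that is constant near infinity, let $u\in\mathcal E'(\R^n)$, and let $\phi\in C_0^\infty(\R^n)$. For small $\lambda>0$, the function $\langle u,(\lambda+L)^{-1}\phi\rangle$ is a convergent power series in $\sqrt\lambda$ if $n$ is odd. If $n$ is even it has the form $A+B\log\lambda$, where $A,B$ are convergent power series in $(\lambda,\lambda\log\lambda)$.

Consequently, a finite linear combination of such functions, evaluated at positive multiples of $\lambda$, either vanishes on $(0,\infty)$ or is asymptotic as $\lambda\to0$ to $c\lambda^{j\theta}(\log\lambda)^d$, with $c\ne0$ and integers $j,d\ge0$.
\end{lemma}

\begin{proof}
After a linear change of variables, $V=L+\Delta$ has coefficients supported in a ball. We take this ball so large that it contains the supports of $u$ and $\phi$. Choose $r\ge0$ with $u\in H^{-r}$, and let $Y$ be the space of $H^r$ functions supported in the closed ball.

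The kernel of $G(\lambda)=(\lambda-\Delta)^{-1}$ is given by a Bessel function. For odd $n$ it is $|x|^{2-n}$ times an entire function of $\sqrt\lambda|x|$. For even $n$ it is
\[
|x|^{2-n}a(\lambda|x|^2)+\lambda^{n/2-1}\log(\lambda|x|^2)\,b(\lambda|x|^2),
\]
with $a,b$ entire. So $G(\lambda):Y\to H^{r+2}_{\rm loc}$ is a norm convergent series in $\sqrt\lambda$, or in $(\lambda,\lambda\log\lambda)$, apart from a term $c\log\lambda\int f\,dx$ when $n=2$. The constant term of the series is convolution with a fundamental solution $\Gamma_0$ of $-\Delta$. The other terms gain at least three derivatives.

Since $V1=0$, the operator $T(\lambda)=(\lambda+L)G(\lambda)=I+VG(\lambda)$ on $Y$ is such a series in every dimension. For $\lambda>0$ it has the inverse $I-V(\lambda+L)^{-1}$, and $T(\lambda)-T(0)$ is compact. Thus $T(0)$ is Fredholm of index zero. If $T(0)f=0$, then $w=\Gamma_0*f$ solves $Lw=0$ on $\R^n$. For $n\ge3$, $w$ tends to $0$ at infinity. The same holds for $n=2$, because the flux of $w$ through large circles is zero and so $\int f\,dx=0$. The maximum principle gives $w=0$, and hence $f=0$.

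So $T(0)$ is invertible, and $(\lambda+L)^{-1}\phi=G(\lambda)T(\lambda)^{-1}\phi$ has the stated form. For the last assertion, take the first nonzero term of the expansion. If there is none, use analyticity in $\lambda>0$.
\end{proof}

\subsection{Symbols}

\begin{lemma}\label{lem:sym}
Let $P,P'$ be operators \eqref{P} on closed manifolds that share a nonempty open set $U$, each with pairwise distinct orders. If $P-P'$ is smoothing on $U$, then $N=N'$ and, after reordering, $s_k=s_k'$. Moreover $g_k=g_k'$ and $\cA=\cA'$ on $U$.
\end{lemma}

\begin{proof}
The operator $L^s$ is classical pseudodifferential with principal symbol $|\xi|_g^{2s}$, and its full symbol is determined locally by $g$ \cite{See}. We use descending induction on the order $t$ of the terms. Suppose that all fractional terms of order greater than $t$ agree on $U$, and that $\cA-\cA'$ has order at most $t$ there. Then
\[
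\epsilon|\xi|_{g_k}^t-\epsilon'|\xi|_{g'_j}^t+a(x,\xi)=0 .
\]
Here $\epsilon,\epsilon'\in\{0,1\}$ record whether $P$ and $P'$ have a fractional term of order $t$. The function $a$ is the symbol of order $t$ of $\cA-\cA'$, and is zero if $t\notin\Z$. If $t$ is an even integer, then $\epsilon=\epsilon'=0$. If $t$ is an odd integer, then $a$ is odd in $\xi$ while the other terms are even. In every case $a=0$ and $\epsilon=\epsilon'$, and $g_k=g_j'$ on $U$ if $\epsilon=1$.
\end{proof}

\section{Entanglement principle}\label{sec:ent}

\subsection{Metrics in general position}

\begin{proposition}\label{prop:gp}
Let $\cO\Subset X$ be a coordinate patch and let $1\le k\le N$. The tuples for which $g_k$ is in general position on $\cO$ form a residual subset of $\cM$. If the other metrics are fixed arbitrarily, the same is true in the space of metrics $g_k$.
\end{proposition}

\begin{proof}
Let $k=1$. Let $B\Subset\cO$ be a ball with rational center and radius, and let $B'\Subset B''\Subset B$ be the concentric balls of $\frac12$ and $\frac34$ its radius. For $j\in\N$ and $\epsilon\in\{0,1\}$, let $Z(B,j,\epsilon)$ be the set of tuples for which there are $F_0,\dots,F_N\in C^\infty(B)$ with
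\begin{gather}
\sup_B|L_i^\ell F_i|\le j^{\ell+1}(2\ell)!\quad(1\le i\le N,\ \ell\ge0),\qquad
\sup_B|\partial^\alpha F_0|\le j^{|\alpha|+1}(\alpha!)^j,\label{Z1}\\
F_0+\sum_{i=1}^N\rho_i^\epsilon F_i=0\ \text{ on }B,\qquad \max_{\overline{B'}}|\nabla F_1|\ge1/j .\label{Z2}
\end{gather}
If $g_1$ is not in general position, the tuple belongs to one of these countably many sets. Along a convergent sequence of tuples, \eqref{Z1} and interior elliptic estimates bound the $F_i$ in $C^\infty(B)$. By the Arzel\`a--Ascoli theorem, each $Z=Z(B,j,\epsilon)$ is closed. It remains to show that any tuple can be moved out of $Z$ by an arbitrarily small change of $g_1$ alone.

Fix a tuple, an integer $p\ge3$, and $\chi\in C_0^\infty(B)$ with $\chi=1$ on $B''$. Put
\[
\Psi_\omega(x)=x+\omega^{\frac12-p}\chi(x)\,(\sin\omega x_1,\dots,\sin\omega x_n).
\]
As $\omega\to\infty$, $\Psi_\omega\to\id$ in $C^{p-1}$. So for large $\omega$ it extends by the identity to a diffeomorphism of $M$ that preserves $B$, and $\Psi_\omega^*g_1\to g_1$ in $C^{p-2}$. Since $p$ is arbitrary, it suffices to show that $(\Psi_\omega^*g_1,g_2,\dots,g_N)\notin Z$ for large $\omega$.

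Suppose otherwise along a sequence $\omega\to\infty$, with functions $F_i^\omega$. Then $H^\omega=F_1^\omega\circ\Psi_\omega^{-1}$ satisfies the bounds \eqref{Z1} for the fixed metric $g_1$. So $H^\omega$ and the $F_i^\omega$ with $i\ne1$ are bounded in $C^\infty(B)$. Passing to a subsequence, $H^\omega\to H$ in $C^\infty(B)$, and $\max_{\overline{B'}}|\nabla H|\ge1/j$.

If $\epsilon=0$, then \eqref{Z2} shows that $H^\omega\circ\Psi_\omega$ is bounded in $C^\infty(B)$. But on $B''$ the chain rule gives
\[
\partial_l^p(H^\omega\circ\Psi_\omega)=\omega^{1/2}\big((\partial_lH^\omega)\circ\Psi_\omega\big)\sin^{(p)}(\omega x_l)+O(1).
\]
This is unbounded near any point where $\partial_lH\ne0$, a contradiction.

If $\epsilon=1$, then $\big((\rho_1H^\omega)\circ\Psi_\omega\big)\det D\Psi_\omega$ is bounded in $C^\infty(B)$. On $B''$ we have $\det D\Psi_\omega=\prod_l(1+\omega^{3/2-p}\cos\omega x_l)$. Applying $\partial_1^{p-1}$ to the bounded expression gives
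\[
\omega^{1/2}\big((\rho_1H^\omega)\circ\Psi_\omega\big)\sin^{(p)}(\omega x_1)+O(1).
\]
This is unbounded near any point where $H\ne0$, again a contradiction.
\end{proof}

The proof moves $g_1$ only by diffeomorphisms. So $\Psi^*g_1$ is in general position for a residual set of diffeomorphisms $\Psi$ equal to the identity outside $X$. In particular, general position places no restriction on the isometry classes of the $g_k$.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
(i) Take a countable base of the topology of $X$ consisting of coordinate patches relatively compact in $X$. By Proposition~\ref{prop:gp}, the tuples in which every metric is in general position on every such patch form a residual set $\mathcal G$. Suppose that \eqref{ent} holds for a tuple in $\mathcal G$, and choose a patch inside $\cO\cap X$. By Lemma~\ref{lem:key}(i), $F_k=L_k^{s_k}u_k$ is $g_k$-analytic there, and $\sum F_k=0$. So each $F_k$ is locally constant, and Lemma~\ref{lem:key}(iii) gives $u_k=0$.

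(ii) It suffices to approximate a given tuple of $\mathcal G$. Choose a coordinate ball $B\Subset X$ and one of our patches $\cO\subset X\setminus\overline B$. We claim that for each $p$ the tuples
\[
\big((L_k^{s_k}u)|_{\overline B}\big)_{k=1}^N,\qquad u\in C_0^\infty(M\setminus\overline B),
\]
are dense in $C^p(\overline B)^N$. A functional that annihilates them is given by distributions $v_k$ supported in $\overline B$ with $\sum_k\rho_kL_k^{s_k}v_k=0$ on $\cO$; here we used \eqref{transp}. General position and Lemma~\ref{lem:key} give $v_k=0$. The claim follows from the Hahn--Banach theorem.

We can therefore choose a real $u$ such that $F=L_1^{s_1}u$ and $H=-\sum_{k\ge2}L_k^{s_k}u$ are both as close as we like to $x_1$ in $C^p(\overline B)$. In particular $u\neq0$. The maps $a=(F,x_2,\dots,x_n)$ and $h=(H,x_2,\dots,x_n)$ are then $C^p$-close to the identity. Fix a cutoff $\chi$ supported in the concentric ball of half the radius and equal to $1$ near the center. Then
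\[
\Psi=\id+\chi\,(a^{-1}\circ h-\id)
\]
is a diffeomorphism that is $C^p$-close to the identity and equal to it outside $B$. Near the center, $F\circ\Psi=H$. Since $u\circ\Psi^{-1}=u$, we have $(-\Delta_{\Psi^*g_1})^{s_1}u=F\circ\Psi$. So for the tuple $(\Psi^*g_1,g_2,\dots,g_N)$, both $u$ and the sum vanish near the center of $B$. Since $p$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Observation in the exterior}

The inverse problem requires a version of Theorem~\ref{thm:ext}(i) for pairs of metrics.

\begin{proposition}\label{prop:ext}
Let $K\subset\R^n$ be compact with connected complement $E$. For each $k$, let $g_k$ and $g_k'$ be equal to the same constant metric on $E$, and assume \textup{(H)}. Let $u_k,u_k'\in\mathcal E'(\R^n)$ agree on $E$, and put $F_k=L_k^{s_k}u_k-L_k'^{s_k}u_k'$. Suppose that $p(D)\sum_kF_k=0$ on a nonempty open subset of $E$, for a nonzero polynomial $p$. Then $F_k=0$ on $E$ for every $k$.
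\end{proposition}

Taking $u_k'=0$ and $p=1$, and using Lemma~\ref{lem:key}(iii), we obtain Theorem~\ref{thm:ext}(i).

\begin{proof}
By Lemma~\ref{lem:key}(i), the $F_k$ are real analytic on $E$. Thus $p(D)\sum F_k=0$ on all of $E$.

\emph{Choice of a half-space.} View the $Q_k$ as symmetric matrices. Choose a unit vector that is not an eigenvector of $Q_j^{-1}Q_k$ for any nonproportional pair. After a rigid motion, this vector is $e_n$ and $K\subset\{x_n<-2\}$. Write
\[
Q_k(\xi',z)=Q_k(e_n)\big(z-\alpha_k(\xi')\big)^2+\wt Q_k(\xi'),
\]
where $\alpha_k$ is a real linear form and $\wt Q_k\ge0$. By the choice of $e_n$, we have $\alpha_j\ne\alpha_k$ whenever $Q_j$ and $Q_k$ are not proportional.

Let $R_k(\lambda)$ be the difference of resolvents in Lemma~\ref{lem:key}. It solves $(\lambda+Q_k(D))R_k(\lambda)=0$ on $E$. In \eqref{lap}, a single $\tau$ serves for all $\phi$ supported in $\{x_n>-1\}$. Hence $R_k(\lambda)$ is $O(\lambda^{-1}e^{-\tau\sqrt\lambda})$ in $H^{-r}(\{x_n>-1\})$. Using the equation and cutoffs in $x_n$, we find that for every $d$ there are $C,d'$ with
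\begin{equation}\label{bd}
\|R_k(\lambda)\|_{H^d(\{x_n>0\})}\le C(1+\lambda)^{d'}\lambda^{-1}e^{-\tau\sqrt\lambda}.
\end{equation}
The Fourier transform of $R_k(\lambda)$ in $x'$ is a square integrable solution of an ordinary differential equation on $x_n>0$. It therefore equals $a_k(\lambda,\xi')e^{iz_kx_n}$, where
\[
z_k(\lambda,\xi')=\alpha_k(\xi')+i\Big(\frac{\lambda+\wt Q_k(\xi')}{Q_k(e_n)}\Big)^{1/2}.
\]

\emph{Separation of the metrics.} By \eqref{bd} and the trace theorem, for almost every $\xi'$ the measures
\[
\kappa_{s_k}\lambda^{s_k}p(\xi',z_k)\,a_k(\lambda,\xi')\,d\lambda
\]
are finite. Let $\nu_{\xi'}$ be the sum over $k$ of their images under $\lambda\mapsto z_k(\lambda,\xi')$. It is supported on finitely many vertical rays in the upper half-plane. By \eqref{res}, for almost every $\xi'$,
\[
\int e^{izx_n}\,d\nu_{\xi'}(z)=0\qquad\text{for all }x_n>0 .
\]
Multiply by $e^{-i\zeta x_n}$ with $\operatorname{Im}\zeta<0$ and integrate in $x_n$. This shows that the Cauchy transform $\int(z-\zeta)^{-1}d\nu_{\xi'}(z)$ vanishes on the lower half-plane. The complement of the rays is connected, so the transform vanishes almost everywhere. Applying $\bar\partial$ gives $\nu_{\xi'}=0$.

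Group the indices into classes $I$ of proportional forms, say $Q_k=c_kQ_I$ for $k\in I$. For almost every $\xi'$, the rays of different classes are disjoint. Within a class, $z_k(c_k\lambda,\xi')$ does not depend on $k$. Also, for almost every $\xi'$ the polynomial $p(\xi',\cdot)$ has only finitely many zeros. We conclude that for each class $I$ and all $\lambda>0$,
\begin{equation}\label{class}
\sum_{k\in I}\kappa_{s_k}c_k^{s_k+1}\lambda^{s_k}R_k(c_k\lambda)=0\qquad\text{on }\{x_n>0\}.
\end{equation}

\emph{Separation of the orders.} Test \eqref{class} against $\phi\in C_0^\infty(\{x_n>0\})$. By Lemma~\ref{lem:low}, each term either vanishes identically or is asymptotic to a nonzero multiple of $\lambda^{s_k+j_k\theta}(\log\lambda)^{d_k}$. By (H), the exponents $s_k+j_k\theta$, $k\in I$, are distinct. So every term vanishes. By \eqref{res}, $F_k=0$ on $\{x_n>0\}$, and hence on $E$ by analyticity.
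\end{proof}

\subsection{Failure in a hole}

We now prove Theorem~\ref{thm:ext}(ii). After a linear change of variables, $Q_1(\xi)=\xi\cdot\xi$. Put $\beta=(Q_2/Q_1)^s$ and $\mathcal B=\beta(D)$. Away from the origin, the convolution kernel $b$ of $\mathcal B$ is real analytic and homogeneous of degree $-n$. Let $\Sigma=\{1\le|x|\le2\}$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb S^{n-1})$ and $\Pi_l$ for the projection onto spherical harmonics of degree $l$. Constants depend only on $n,s,Q_2$.

\begin{lemma}\label{lem:pade}
For every polynomial $p$, with homogeneous parts $p_j$,
\[
j!\,\|p_j\|\le C^{j+1}\sup_\Sigma|p(D)b|\qquad(j\ge0).
\]
\end{lemma}

\begin{proof}
Let $S$ denote the supremum on the right. If $Y$ is a spherical harmonic of degree $l$, the Bochner--Hecke formula says that, away from the origin, the inverse Fourier transform of $|\xi|^jY(\xi/|\xi|)$ is
\[
i^l\gamma_{j,l}|x|^{-n-j}Y(x/|x|),\qquad\gamma_{j,l}=2^j\pi^{-n/2}\frac{\Gamma((n+j+l)/2)}{\Gamma((l-j)/2)} .
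\]
Since $\beta$ is even, $\beta p_j$ contains only degrees $l\equiv j\pmod 2$. For these, $\gamma_{j,l}=0$ if $l\le j$, and $\gamma_{j,l}\ge\pi^{-n/2}j!$ if $l>j$. Thus the component of degree $l$ of $|x|^np(D)b$ on the sphere of radius $t$ is
\[
i^l\sum_{j<l}\gamma_{j,l}\,t^{-j}\,\Pi_l(\beta p_j).
\]
This is a polynomial in $1/t$ of degree less than $l$, with norm at most $CS$ for $1\le t\le2$. Its coefficients are therefore bounded by $C^lS$, that is,
\begin{equation}\label{high}
j!\,\|\Pi_l(\beta p_j)\|\le C^lS\qquad(l>j).
\end{equation}

Next let $h$ be a homogeneous polynomial of degree $j$ with $\|h\|=1$. Let $q$ be the homogeneous polynomial of degree $j$ that equals $\sum_{l\le j}\Pi_l(\beta h)$ on the sphere, and put $\varepsilon=\|\beta h-q\|$. We claim that
\begin{equation}\label{low}
\varepsilon\ge C^{-j-1}.
\end{equation}
Since $Q_1$ and $Q_2$ are not proportional, there are real vectors $\xi_0\neq0$ and $\eta$ such that $Q_1Q_2$ has four distinct nonreal zeros on the line $\xi_0+z\eta$. Fix a loop in this line, based at $\xi_0$, that encircles just one zero of $Q_2$ and none of $Q_1$. Along it, $\beta h-q$ continues analytically to $e^{2\pi is}\beta h-q$.

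On a fixed chain of complex balls covering the loop, the continuation is bounded by $C^{j+1}$. On a real ball about $\xi_0$, the initial branch has $L^2$ norm at most $C^{j+1}\varepsilon$. By the two-constants theorem, applied along the chain, there is a fixed $\vartheta\in(0,1)$ such that both branches are bounded by $C^{j+1}\varepsilon^\vartheta$ on a fixed ball about $\xi_0$. Subtracting them and using $e^{2\pi is}\ne1$, we get the same bound for $h$ on this ball. As $h$ has degree $j$, it follows that $1=\|h\|\le C^{j+1}\varepsilon^\vartheta$. This proves \eqref{low}.

Finally, $\beta$ is real analytic on the sphere. So it is within $Ce^{-\delta d}$ of a polynomial of degree $d$, uniformly on the sphere, for some $\delta>0$. The part of $\beta h$ of degree greater than $j+d$ thus has norm at most $Ce^{-\delta d}$. By \eqref{low}, this is at most $\varepsilon/2$ when $d=A(j+1)$ and $A$ is a large fixed integer. Hence
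\[
\|p_j\|\le C^{j+1}\sum_{j<l\le j+A(j+1)}\|\Pi_l(\beta p_j)\| ,
\]
and \eqref{high} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(ii)]
By Lemma~\ref{lem:pade} and the Cauchy estimates, there is $a>1$ with the following property. If $h$ is bounded and holomorphic on $\mathbb B=\{z\in\C^n:|z|<a\}$, then
\[
|p(D)h(0)|\le C\sup_{\mathbb B}|h|\,\sup_\Sigma|p(D)b|\qquad\text{for all polynomials }p .
\]
By the Hahn--Banach theorem, there is a complex measure $\nu$ on $\Sigma$ such that $\mathcal B\nu$ and $h$ have the same Taylor series at $0$. Thus
\begin{equation}\label{onto}
\mathcal B\nu=h\ \text{ on }\{|x|<1\},\qquad|\nu|(\Sigma)\le C\sup_{\mathbb B}|h| .
\end{equation}

Let $R\ge4a$. For $w$ bounded and continuous on $\{|y|\ge R\}$, the Poisson integral of M.~Riesz is
\[
\mathcal Pw(x)=c_{n,s}\int_{|y|>R}\Big(\frac{R^2-|x|^2}{|y|^2-R^2}\Big)^s\frac{w(y)}{|x-y|^n}\,dy,\qquad|x|<R .
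\]
Extended by $w$ outside the ball, it solves $(-\Delta)^sv=0$ on $\{|x|<R\}$ \cite{Lan}. The formula shows that $\mathcal Pw$ is holomorphic on $\mathbb B$, with $\sup_{\mathbb B}|\mathcal Pw|\le C\sup_{|y|>R}|w|$ and $C$ independent of $R$. Also $|\mathcal B\nu|\le CR^{-n}|\nu|(\Sigma)$ on $\{|y|\geq R\}$. Fix $R$ so large that \eqref{onto} gives $\sup_{\mathbb B}|\mathcal P\mathcal B\nu|\le\frac12\sup_{\mathbb B}|h|$.

Take a nonzero $w_0\in C_0^\infty(\{|y|>R\})$ and put $h_0=\mathcal Pw_0$. Inductively, choose $\nu_i$ for $h_i$ as in \eqref{onto}, and put $h_{i+1}=\mathcal P\mathcal B\nu_i$. The series $\nu=\sum\nu_i$ converges in total variation, and
\[
\mathcal B\nu=\mathcal P(w_0+\mathcal B\nu)\qquad\text{on }\{|x|<1\}.
\]
Let $v\in L^2(\R^n)$ equal $\mathcal P(w_0+\mathcal B\nu)$ for $|x|<R$ and $w_0+\mathcal B\nu$ for $|x|\ge R$. Set $u_1=v-\mathcal B\nu$ and $u_2=\nu$. Both vanish for $|x|<1$. Since $u_1=w_0$ for $|x|>R$, it is nonzero and compactly supported. On $\{|x|<R\}$,
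\[
Q_1(D)^su_1+Q_2(D)^su_2=(-\Delta)^s(u_1+\mathcal B\nu)=(-\Delta)^sv=0 .
\]
Convolving with a mollifier of small support gives smooth examples with $u_1\ne0$. Then $u_2\neq0$ by Lemma~\ref{lem:key}(iii).
\end{proof}

\section{Proofs for inverse problems (IP1)--(IP2)}\label{sec:ip}

\begin{proof}[Proof of Theorem~\ref{thm:ip1}]
We identify densities with functions by means of $dx$. The operators $P$ and $P'$ have the same order, since $\cA=\cA'$ on $E$. By \eqref{wp}, for each $\psi\in H^{-m}(\Omega)$ there is a unique $w\in\wt H^m(\Omega)$ with $P^tw=\psi$ in $\Omega$. For $f\in C_0^\infty(E)$ it satisfies
\begin{equation}\label{dual}
\int v_f\,\psi=\int(Pv_f)\,w=-\int(Pf)\,w=-\int f\,P^tw .
\end{equation}
By \eqref{transp} and the locality of $\cA$,
\begin{equation}\label{Pt}
P^tw=\sum_j\rho_jL_j^{s_j}(w/\rho_j)\quad\text{on }E .
\end{equation}
The functions $\rho_j=\sqrt{\det g_j}$ are constant on $E$.

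\emph{Step 1: Runge approximation.} Suppose that $\psi$ annihilates $v_f$ for all $f\in C_0^\infty(W_1)$. By \eqref{dual}, $P^tw=0$ on $W_1$. By \eqref{Pt} and Theorem~\ref{thm:ext}(i), $w=0$, so $\psi=0$. Thus these $v_f$ are dense in $\wt H^m(\Omega)$, and so are the $v_f'$.

\emph{Step 2: separation for $P$.} Let $f\in C_0^\infty(W_1)$. On $E$ we have $u_f=u_f'=f$ and $\cA u_f=\cA'u_f'$. The equality of the data therefore says that $\sum_k(L_k^{s_k}u_f-L_k'^{s_k}u_f')=0$ on $W_2$. Proposition~\ref{prop:ext} and Lemma~\ref{lem:key}(ii) give, for all $k$ and $\lambda>0$,
\begin{equation}\label{sep}
L_k^{s_k}u_f=L_k'^{s_k}u_f',\qquad(\lambda+L_k)^{-1}u_f=(\lambda+L_k')^{-1}u_f'\qquad\text{on }E .
\end{equation}

\emph{Step 3: separation for $P^t$.} Fix $k$, $\lambda>0$ and $h\in C_0^\infty(E)$. Put $\psi=\rho_k(\lambda+L_k)^{-1}h$ and $\psi'=\rho_k'(\lambda+L_k')^{-1}h$. Let $w,w'$ solve the corresponding transposed problems in $\Omega$. By \eqref{sep}, $\int u_f\psi=\int u_f'\psi'$ for all $f\in C_0^\infty(W_1)$. By \eqref{dual}, this means that
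\[
\psi-\psi'=P^tw-P'^tw'\qquad\text{on }W_1 .
\]
The left side is annihilated by $\lambda+Q_k(D)$ on $E$. In view of \eqref{Pt}, Proposition~\ref{prop:ext} with $p=\lambda+Q_k$ shows that the right side is zero. So $\psi=\psi'$ on $W_1$, and on $E$ by analyticity.

The resolvents of $L_k$ and $L_k'$ thus agree on $E\times E$ for all $\lambda>0$. By uniqueness of the Laplace transform, so do the heat kernels. Theorem~\ref{thm:bc} gives a diffeomorphism $\Phi_k$ of $\R^n$ with $g_k=\Phi_k^*g_k'$ and $\Phi_k|_E=\id$.

\emph{Step 4: the diffeomorphisms coincide.} By \eqref{sep}, the function $u_f-u_f'\circ\Phi_k$ and its image under $L_k^{s_k}$ both vanish on $E$. Lemma~\ref{lem:key}(iii) gives
\[
v_f=v_f'\circ\Phi_k\qquad\text{for all $k$ and all }f\in C_0^\infty(W_1).
\]
By Step 1, $v\circ\Phi_k=v\circ\Phi_1$ for all $v\in C_0^\infty(\Omega)$. Each $\Phi_k$ preserves $\Omega$, so all of them equal one map $\Phi$.

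Now $P-\Phi^*P'=\cA-\Phi^*\cA'$, and this operator vanishes on $E$. Both $P$ and $\Phi^*P'$ annihilate $u_f$ in $\Omega$. Hence $(\cA-\Phi^*\cA')v_f=0$ in $\Omega$, and Step 1 gives $\cA=\Phi^*\cA'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ip2}]
The operators $P$ and $P'$ are elliptic, and they have index zero by G\aa rding's inequality. For a density $\mu$ we write $\mu=\mu_k\,dV_{g_k}$. By \eqref{transp},
\begin{equation}\label{Pt2}
P^t\mu=\sum_k(L_k^{s_k}\mu_k)\,dV_{g_k}+\cA^t\mu+\cK^t\mu .
\end{equation}

\emph{Step 1: the operators on $\cO$.} Let $G_0,G_0'$ be pseudodifferential generalized inverses of $P,P'$. For $f$ in a subspace of $C_0^\infty(\cO)$ of finite codimension, $PG_0f=f$. The equality of the data then gives $u'$ with $P'u'=f$ and $u'=G_0f$ on $\cO$. Hence $(G_0f-G_0'f)|_\cO$ lies in the finite dimensional space $(\ker P')|_\cO$. So $G_0-G_0'$ is a pseudodifferential operator of finite rank on $\cO$, and is therefore smoothing there. The same then holds for $P-P'$.

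By Lemma~\ref{lem:sym}, $N=N'$, $s_k=s_k'$, and $g_k=g_k'$ and $\cA=\cA'$ on $\cO$. We label the terms so that $g_1$, and hence $g_1'$, is in general position on $\cO$.

\emph{Step 2: reduction to invertible operators.} If $u=Pu=0$ on $\cO$, then general position makes $L_1^{s_1}u$ locally constant on $\cO$. So $u=0$ by Lemma~\ref{lem:key}(iii). The same UCP holds for $P'$. By \eqref{Pt2} and the second relation in \eqref{gp}, it also holds for $P^t$.

Let $\phi_i$ and $\psi_i$, $1\le i\le d$, be bases of $\ker P$ and $\ker P^t$. By UCP, each basis remains independent on $\cO$. Choose smooth densities $a_i$ and functions $b_i$, compactly supported in $\cO$, with $\int a_i\phi_j=\int b_i\psi_j=\delta_{ij}$. Put $Su=\sum b_i\int a_iu$. Then $P+S$ is injective, hence invertible, and $\mathcal C_\cO(P+S)=\mathcal C_\cO(P'+S)$. If $(P'+S)u'=0$, the equality of these data gives $u'=0$ on $\cO$, and then $u'=0$ by UCP. So $P'+S$ is invertible too.

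We now write $P,P'$ for $P+S,P'+S$. Like $\cA$, the operator $S$ and its transpose take the same value on $\cO$ for any two arguments that agree on $\cO$. It will therefore drop out of the relations below. The inverses $G,G'$ satisfy $Gf=G'f$ on $\cO$ for all $f\in C_0^\infty(\cO)$.

\emph{Step 3: separation for $P$.} Let $\mathcal E_\lambda,\mathcal E_\lambda'$ be the projections onto $\ker(L_1-\lambda)$ and $\ker(L_1'-\lambda)$. For $f\in C_0^\infty(\cO)$, put $u=Gf$ and $u'=G'f$. Then
\[
(\cK u-\cK'u')+\sum_k(L_k^{s_k}u-L_k'^{s_k}u')=0\qquad\text{on }\cO .
\]
The first term is Gevrey, and the $k$th summand is $g_k$-analytic by Lemma~\ref{lem:key}(i). So the summand with $k=1$ is locally constant. Lemma~\ref{lem:key}(ii) yields
\begin{equation}\label{EG}
\mathcal E_\lambda Gf=\mathcal E_\lambda'G'f\quad\text{on }\cO,\qquad\lambda\ge0 .
\end{equation}

\emph{Step 4: separation for $P^t$.} Fix $\lambda>0$ and $h\in C_0^\infty(\cO)$. Put
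\[
e=\mathcal E_\lambda h,\quad e'=\mathcal E_\lambda'h,\quad\mu=G^t(e\,dV_{g_1}),\quad\mu'=G'^t(e'\,dV_{g_1'}).
\]
For $f\in C_0^\infty(\cO)$ we have $\int f\mu=\langle\mathcal E_\lambda Gf,h\rangle$, and likewise for $\mu'$. By \eqref{EG}, $\mu=\mu'$ on $\cO$. Let $F_k=L_k^{s_k}\mu_k-L_k'^{s_k}\mu_k'$. By \eqref{Pt2},
\[
F_0+\rho_1(F_1-e+e')+\sum_{k\ge2}\rho_kF_k=0\qquad\text{on }\cO,
\]
with $F_0$ Gevrey. Since $(L_1-\lambda)(e-e')=0$ on $\cO$, the function $e-e'$ is $g_1$-analytic. By general position, $F_1-e+e'$ is locally constant. Hence $L_1(L_1-\lambda)F_1=0$, and $F_1=0$ by Lemma~\ref{lem:key}(ii). Now $e-e'$ is locally constant and $\lambda>0$, so $e=e'$ on $\cO$.

Thus $\mathcal E_\lambda h=\mathcal E'_\lambda h$ on $\cO$ for all $\lambda>0$. The same holds for $\lambda=0$, because the projections of $h$ sum to $h$. So the heat kernels of $g_1$ and $g_1'$ agree on $\cO\times\cO$. Theorem~\ref{thm:bc} gives an isometry $\Phi$ with $\Phi|_\cO=\id$. Using it, we may assume that $M=M'$ and $g_1=g_1'$.

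\emph{Step 5: the remaining terms.} By \eqref{EG}, each eigenfunction $\mathcal E_\lambda(Gf-G'f)$ vanishes on $\cO$, and hence on $M$. So $Gf=G'f$ on $M$, and
\[
(P-P')Gf=0\qquad\text{for all }f\in C_0^\infty(\cO).
\]
Let $\eta$ be any smooth density on $M$, and put $\mu=G^t(P-P')^t\eta$. The last identity shows that $\mu=0$ on $\cO$. Since $g_1=g_1'$, the term with $k=1$ cancels in $(P-P')^t\eta$. On $\cO$, the equation $P^t\mu=(P-P')^t\eta$ therefore reads
\[
F_0+\rho_1L_1^{s_1}\mu_1+\sum_{k\ge2}\rho_k\Big(L_k^{s_k}\mu_k-\big(L_k^{s_k}\eta_k-L_k'^{s_k}\eta_k'\big)\Big)=0 .
\]
Here $F_0$ is Gevrey and $\eta=\eta_k\,dV_{g_k}=\eta_k'\,dV_{g_k'}$. As $\eta_k=\eta_k'$ on $\cO$, Lemma~\ref{lem:key}(i) shows that the $k$th bracket is $g_k$-analytic. By general position, $L_1^{s_1}\mu_1$ is locally constant on $\cO$. Lemma~\ref{lem:key}(iii) gives $\mu=0$.

Thus $(P-P')^t\eta=0$ for every $\eta$, that is, $P=P'$. Lemma~\ref{lem:sym} with $U=M$ gives $g_k=g_k'$ and $\cA=\cA'$. It follows that $\cK=\cK'$.
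\end{proof}

\begin{thebibliography}{FGKRSU25}
\bibitem[Che73]{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973).
\bibitem[Cov21]{Covi} G. Covi, \emph{Uniqueness for the fractional Calder\'on problem with quasilocal perturbations}, arXiv:2110.11063.
\bibitem[CMRU22]{CMRU} G. Covi, K. M\"onkk\"onen, J. Railo, G. Uhlmann, \emph{The higher order fractional Calder\'on problem for linear local operators: uniqueness}, Adv. Math. 399 (2022).
\bibitem[FGKRSU25]{FGKRSU} A. Feizmohammadi, T. Ghosh, K. Krupchyk, A. R\"uland, J. Sj\"ostrand, G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem with external data}, arXiv:2502.00710.
\bibitem[FGKU25]{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk, G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, J. Differential Geom. (2025).
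\bibitem[FKU24]{FKU24} A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds}, arXiv:2407.16866.
\bibitem[FKU26]{FKU26} A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{Fractional Calder\'on problem with a potential}, arXiv:2610.06766.
\bibitem[FL24]{FL24} A. Feizmohammadi, Y.-H. Lin, \emph{Entanglement principle for the fractional Laplacian with applications to inverse problems}, arXiv:2412.13118.
\bibitem[GSU20]{GSU20} T. Ghosh, M. Salo, G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020).
\bibitem[HLOS18]{HLOS} T. Helin, M. Lassas, L. Oksanen, T. Saksala, \emph{Correlation based passive imaging with a white noise source}, J. Math. Pures Appl. 116 (2018).
\bibitem[KN62]{KN} T. Kotake, M. S. Narasimhan, \emph{Regularity theorems for fractional powers of a linear elliptic operator}, Bull. Soc. Math. France 90 (1962).
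\bibitem[LLY25]{LLY25} R.-Y. Lai, Y.-H. Lin, L. Yan, \emph{Entanglement principle and fractional Calder\'on problem for nonlocal parabolic operators}, preprint, 2025.
\bibitem[Lan72]{Lan} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.
\bibitem[LLL23]{LLL23} C.-L. Lin, H. Liu, C. W. K. Lo, \emph{Strong uniqueness principle for fractional polyharmonic operators and applications to inverse problems}, arXiv:2307.00744.
\bibitem[Lin26]{Lin26} Y.-H. Lin, \emph{Entanglement principle for fractional Laplacian on hyperbolic spaces and applications to inverse problem}, arXiv:2603.11702.
\bibitem[LL26]{LL26} Y.-H. Lin, H. Liu, \emph{Sharp entanglement and decay thresholds for fractional elliptic operators}, arXiv:2611.34585.
\bibitem[Ope26]{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026.
\bibitem[SS25]{SS} T. Saksala, A. Shedlock, \emph{An inverse problem for symmetric hyperbolic partial differential operators on complete Riemannian manifolds}, arXiv:2503.14676.
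\bibitem[See67]{See} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967).
\bibitem[SG65]{SG} I. E. Segal, R. W. Goodman, \emph{Anti-locality of certain Lorentz-invariant operators}, J. Math. Mech. 14 (1965).
\end{thebibliography}

\end{document}
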